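\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cm}{c_{\max}}
\newcommand{\av}[1]{[\,#1\,]_Y}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
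\numberwithin{equation}{section}

\title{\bf A negative index from any two dielectrics, and the closure
of weak media for Maxwell's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We homogenize Maxwell's equations in lossless, non-magnetic media whose
permittivity takes two given positive values. The contrast is fixed
and may be arbitrarily small; the frequency is of order $\eta^{-1}$.
For suitable geometries, the weak limit of the electric field as
$\eta\to0$ solves a Maxwell system with prescribed real parts of the
permittivity and permeability tensor fields. Both can be negative. We
then determine all effective wave equations that media of vanishing
contrast can produce in this regime, without assuming periodicity. They
are exactly the self-adjoint first order systems whose velocity matrices
are the first moments of a positive matrix measure of unit mass on the
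sphere. Two sharp speed limits follow. A weak dielectric can imitate
every such system at one third of the speed of light, and the Weyl
equation no faster. It can imitate the isotropic Maxwell system at one
half of the speed of light, and no faster.
\end{abstract}

\section{Introduction}

Rigorous constructions of negative index meta-materials usually start
from extreme constituents. In the construction of Lamacz and Schweizer
\cite{LS}, resonators with a permittivity of order $\eta^{-2}$ produce
the negative permeability, and wires with a large negative permittivity
produce the negative effective permittivity. This leaves two questions.
Can one obtain a negative index from ordinary materials, such as glass
and air? And which effective equations can be obtained from such
materials at all?

We use units in which the permittivity and the permeability of the
vacuum are $1$, and consider in $\R^3$
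\begin{align}
 \curl E^\eta&=\phantom{-}i\omega H^\eta, \label{max1}\\
 \curl H^\eta&=-i\omega\eps_\eta E^\eta+J. \label{max2}
\end{align}
The current $J$ is given. The permittivity $\eps_\eta$ is real, does not
depend on the frequency, and lies between two fixed numbers
$0<\eps_1<\eps_2$. At a bounded frequency nothing unusual can happen:
the effective permittivity stays between $\eps_1$ and $\eps_2$, and the
effective permeability is $1$. We therefore let $\omega$ be of order
$\eta^{-1}$. The structure is then comparable to the wavelength in the
constituents, but it is small compared to the effective wavelength.

Theorem \ref{thm:A} answers the first question for every pair
$\eps_1<\eps_2$. Theorem \ref{thm:B} answers the second question
completely in the limit of small contrast, and up to an explicit factor
at fixed contrast.

\subsection{Literature}

Media with two negative coefficients were proposed by Veselago
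\cite{Ves}. Artificial magnetism and double negative behavior have been
derived from high contrast in \cite{BBF,CL,LS}, among others. Starting
from such media, Milton \cite{Mil} argued that every pair of real
symmetric tensors can be realized at one frequency. The program of
describing all limits of a class of media was carried out for diffusion
by Camar-Eddine and Seppecher \cite{CS}. All these works use unbounded
contrast.

At bounded contrast, negative refraction in photonic crystals is known
from computations \cite{Not,EP}. A degeneracy of Bloch modes at zero
quasi-momentum can produce a cone at which both effective coefficients
change sign \cite{HLH,Sak}. Huang, Liu and Chan \cite{HLC} found the
three-dimensional, sixfold version of this degeneracy numerically, for
shells of permittivity $12$ around perfectly conducting cores. The
mechanism behind Theorem \ref{thm:A} is theirs. The closest rigorous
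result is that of Ammari, Fu and Li \cite{AFL}. They construct threefold
degeneracies for periodic scalar operators in the plane, also at weak
contrast, and compute the effective coefficients. Theorem \ref{thm:A}
concerns the full Maxwell system, two prescribed materials, and
arbitrary, possibly discontinuous, macroscopic coefficients.

Envelope equations for a given crystal are well understood. We refer to
Allaire, Palombaro and Rauch \cite{APR}; Proposition \ref{prop:env} is a
simple result of this type. It is also known that the group velocity
cannot exceed the speed of light \cite{APR,WAJ}. Theorem \ref{thm:B}
treats the inverse question, for which we know of no earlier
characterization. The condition that appears is stronger than the speed
of light bound. It is known as joint measurability in quantum theory,
and it defines the minimal matrix convex set over the ball in dilation
theory. The factor $3$ below is the dilation constant of the ball
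\cite{PSS}; it also appears in a path sum for the Weyl equation
\cite{FJ}. Our proof of necessity is in the spirit of H-measures
\cite{Tar}. The gratings in the proof of sufficiency are those of
coupled wave theory \cite{Kog}.

\subsection{Media and effective operators}

A \emph{medium} is a measurable field $\eps$ of real symmetric
$3\times3$ matrices that is bounded and uniformly positive. It is a
\emph{two-phase medium} if it is scalar with values in
$\{\eps_1,\eps_2\}$. We set
\[
 \cm:=\eps_1^{-1/2},\qquad \kappa:=\frac{\eps_2-\eps_1}{\eps_2+\eps_1}.
\]
For $U=(E,H)$ we write $\cE U=(\eps E,H)$,
$S_jU=(-e_j\wedge H,\,e_j\wedge E)$ and $D=-i\nabla$. Then
$S\cdot D\,U=(i\curl H,-i\curl E)$, and \eqref{max1}--\eqref{max2} reads
\begin{equation}\label{max}
 (S\cdot D-\omega\cE_\eta)U^\eta=(iJ,0).
\end{equation}
The Maxwell operator $M_\eta=\cE_\eta^{-1}S\cdot D$, with domain
$H(\curl)^2$, is self-adjoint in the space $\cH_\eta=L^2(\R^3;\C^6)$
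with the energy norm $\|U\|^2=\int\cE_\eta U\cdot\bar U$. Hence, for
$\Im\omega>0$, the operator in \eqref{max} has an inverse of norm at
most $C/\Im\omega$.

\paragraph{Effective operators.}
Let $\cK$ be a separable Hilbert space, for example $\C^n$, and let $L$
be any self-adjoint operator in $L^2(\R^3;\cK)$. We call $L$ an
\emph{effective operator} of a sequence of media $\eps_\eta$ if there
are real frequencies $\omega_\eta\to\infty$ and uniformly bounded linear
maps $\Phi_\eta:L^2(\R^3;\cK)\to\cH_\eta$ such that
\begin{align}
 \|\Phi_\eta u\|&\to\|u\|,\label{e1}\\
 \|\psi\,\Phi_\eta u-\Phi_\eta(\psi u)\|&\to0,\label{e2}\\
 \|e^{-it(M_\eta-\omega_\eta)}\Phi_\eta u-\Phi_\eta e^{-itL}u\|&\to0
 \label{e3}
\end{align}
for all $u$, all $\psi\in C_c^\infty(\R^3;\R)$ and all $t\in\R$. Thus
$\Phi_\eta u$ is a field with envelope $u$, and the identification
respects energy and position. The energy density of the solution with
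initial datum $\Phi_\eta u$ converges weakly to $|e^{-itL}u|^2$ at every
time. The usual two-scale ansatz $\sum_a u_a(x)\fhi_a(x/\eta)$ is a
special case.

\paragraph{First order operators.}
We say that $L$ is \emph{of first order} if there are bounded, weakly
measurable fields $A=(A_1,A_2,A_3)$ of self-adjoint operators on $\cK$
such that, for all $\psi\in C_c^\infty(\R^3;\R)$ and $u\in\Dom L$,
\begin{equation}\label{comm}
 \psi u\in\Dom L,\qquad L(\psi u)=\psi Lu-i(\nabla\psi\cdot A)u.
\end{equation}
The \emph{velocity matrices} $A(x)$ are determined by $L$.

\paragraph{Admissible velocities.}
Let $\cC_r$ be the set of all quadruples $(\rho,F)=(\rho,F_1,F_2,F_3)$
of $r\times r$ matrices that can be written as finite sums
\begin{equation}\label{cone}
 \rho=\sum_\nu\Pi_\nu,\qquad F=\sum_\nu\sigma_\nu\Pi_\nu,\qquad
 \sigma_\nu\in S^2,\quad \Pi_\nu\ge0.
\end{equation}
This convex cone is closed, since it is generated by a compact set on
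which $\tr\rho=1$. A triple $A$ of operators on $\cK$ is
\emph{admissible} if $(w^*w,w^*Aw)\in\cC_r$ for every $r$ and every
linear map $w:\C^r\to\cK$. For $\cK=\C^n$ this simply means
$(I,A)\in\cC_n$.

\subsection{Main results}

\paragraph{Effective Maxwell equations.}
Our first result concerns the limit system
\begin{align}
 \curl\hat E&=\phantom{-}i\hat\mu\hat H,
   &\hat\mu(x)&=\beta\Omega+\hat\mu_0(x),\label{eff1}\\
 \curl\hat H&=-i\hat\eps\hat E+J,
   &\hat\eps(x)&=\alpha\Omega+\hat\eps_0(x).\label{eff2}
\end{align}

\begin{theorem}\label{thm:A}
For all $0<\eps_1<\eps_2$ there are constants $\omega_0,\alpha,\beta>0$
with the following property. Let $\hat\eps_0$ and $\hat\mu_0$ be
arbitrary bounded measurable fields of real symmetric matrices. Then
there are two-phase media $\eps_\eta$ such that, for every $\Omega\in\C$
with $\Im\Omega>0$ and every $J\in L^2(\R^3;\C^3)$, the solutions of
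\eqref{max1}--\eqref{max2} with $\omega=\omega_0/\eta+\Omega$ satisfy
\[
 E^\eta\wto\hat E\quad\text{weakly in }L^2(\R^3).
\]
Here $(\hat E,\hat H)$ is the unique $L^2$-solution of
\eqref{eff1}--\eqref{eff2}. The speed $(\alpha\beta)^{-1/2}$ can be
chosen arbitrarily close to $\cm/2$.
\end{theorem}

\paragraph{All effective equations.}
The second result makes no assumption on the form of the limit or on the
geometry.

\begin{theorem}\label{thm:B}
Let $L$ be a self-adjoint operator in $L^2(\R^3;\cK)$.
\begin{itemize}
\item[(i)] If $L$ is an effective operator of media with
$\eps_1\le\eps_\eta\le\eps_2$, then $L$ is of first order, and
$A(x)/((1+3\kappa)\cm)$ is admissible for almost every $x$.
\item[(ii)] If $L$ is of first order and $A(x)/\cm$ is admissible for
almost every $x$, then $L$ is an effective operator of two-phase media
with the values $\eps_1,\eps_2$.
\item[(iii)] $L$ is an effective operator of some sequence of media with
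$\|\eps_\eta-1\|_{L^\infty}\to0$ if and only if $L$ is of first order
and $A(x)$ is admissible for almost every $x$. The media can be chosen
isotropic.
\end{itemize}
\end{theorem}

\begin{corollary}[Speed limits]\label{cor}
\begin{itemize}
\item[(a)] Every self-adjoint first order operator with
$\|\sigma\cdot A(x)\|\le\cm/3$ for all $\sigma\in S^2$ and almost all
$x$ is an effective operator of two-phase media. The same holds for
$L=vS\cdot D+B(x)$ with $0\le v\le\cm/2$ and a bounded Hermitian field
$B$.
\item[(b)] Let $L$ be an effective operator of media with
$\eps_1\le\eps_\eta\le\eps_2$, and let $v\ge0$. If $L$ is a Weyl
operator, $A_j=v\tau_j$ with the Pauli matrices $\tau_j$, then
$v\le\frac13(1+3\kappa)\cm$. If $L=vS\cdot D+B(x)$, then
\[
 v\le\tfrac12\min\{1+3\kappa,\ \sqrt3\}\,\cm .
\]
\end{itemize}
\end{corollary}

\medskip\noindent{\em 1. The coefficients $\hat\eps$ and $\hat\mu$.}
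Comparison with \eqref{max1}--\eqref{max2} shows that $\hat\eps$ and
$\hat\mu$ stand for $\omega\eps^{\rm eff}$ and $\omega\mu^{\rm eff}$.
For $\hat\eps_0=\hat\mu_0=0$ and $\Re\Omega<0$, both have a negative
real part. The choice $\hat\eps_0=\hat\mu_0=-1$ in a slab and
$\hat\eps_0=\hat\mu_0=1$ outside gives Veselago's lens, with the usual
transmission conditions and an arbitrarily small loss $\Im\Omega$. The
effective index is of order $\eta$ when it is measured against the
constituents. The relative index of two regions of the meta-material is
arbitrary.

\smallskip\noindent{\em 2. The operators in Theorem \ref{thm:B}.}
Condition \eqref{comm} covers the symmetric hyperbolic systems
$\frac12(A\cdot D+D\cdot A)+B$ with bounded Lipschitz $A$ and bounded
Hermitian $B$. It also covers discontinuous $A$ with any local
self-adjoint interface condition, and dispersive media that are
described by internal variables. The lower order part is unrestricted.
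In particular, $L$ need not be reciprocal, although the constituents
are: the time-reversed waves exist, but they are not excited.

\smallskip\noindent{\em 3. What is not claimed.}
Our media may carry other waves at the same frequency. The theorems show
that these are not excited in the limit by a fixed current $J$ or by the
data $\Phi_\eta u$; they do not provide a band gap. The maps $\Phi_\eta$
in (ii) come from a diagonal argument, and we obtain no rates. At fixed
contrast, the factor $1+3\kappa$ between (i) and (ii) remains open.

\medskip\noindent{\bf Interpretation of the result.}
In a weak medium, a field is a superposition of plane waves that travel
at the speed of light. Formula \eqref{cone} records the energy that
travels in the direction $\sigma_\nu$. These energies must be positive
for all superpositions of effective waves simultaneously, which is more
restrictive than a bound on each group velocity. Theorem \ref{thm:B}
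states that there is no further restriction. The explicit crystal of
Theorem \ref{thm:A} asymptotically attains the resulting limit $\cm/2$.

\medskip\noindent{\bf Notation.}
The average over a periodicity cell $Y$ is $\av{\cdot}$. The dot product
is bilinear, and scalar products are linear in the first argument. The
map $(E,H)\mapsto(\sqrt s\,E,H)$ transforms the Maxwell operator of
$\eps$ into $s^{-1/2}$ times that of $\eps/s$. We use this to normalize
one value of the permittivity to $1$.

\section{Two-scale limits and cell problems}

We first work with anisotropic media close to a constant. They are
replaced by two-phase media in Section \ref{s:two}.

\subsection{The limit along a periodic eigenspace}

Let $\eps^0(y)$ be a smooth medium that is periodic with a cubic cell
$Y$, and let $\omega_0>0$. The non-zero spectrum of the Maxwell operator
on $Y$-periodic fields is discrete. Hence the self-adjoint operator
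$P_0=S\cdot D_y-\omega_0\cE^0$ in $L^2(Y;\C^6)$ has a finite-dimensional
kernel $N$, and its range is $N^\perp$. The elements of $N$ are smooth,
since they solve an elliptic system for curl and divergence. Let
$\fhi_a=(E_a,H_a)$ be a basis of $N$ with
$\av{\cE^0\fhi_a\cdot\bar\fhi_b}=\delta_{ab}$. We consider
\begin{equation}\label{med}
 \eps_\eta(x)=\eps^0(x/\eta)+\eta V(x,x/\eta),
\end{equation}
where $V$ is a finite sum of products of a real function in
$L^\infty(\R^3)$ and a smooth periodic field of real symmetric matrices.
We set
\begin{equation}\label{AB}
 (A_j)_{ba}=\av{S_j\fhi_a\cdot\bar\fhi_b},\qquad
 B_{ba}(x)=-\omega_0\av{V(x,\cdot)E_a\cdot\bar E_b}.
\end{equation}
The operator $L^0=A\cdot D+B$ is self-adjoint, and $C_c^\infty$ is a
core.

\begin{proposition}\label{prop:env}
Let $\Im\Omega>0$ and $P_\eta=S\cdot D-(\omega_0/\eta+\Omega)\cE_\eta$.
Let $\cF(x,y)$ be a finite sum of products $g(x)h(y)$ with
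$g\in L^2(\R^3)$ and periodic $h\in L^\infty(Y;\C^6)$. Put
$f_a(x)=\av{\cF(x,\cdot)\cdot\bar\fhi_a}$ and $u=(L^0-\Omega)^{-1}f$.
Then
\[
 P_\eta^{-1}\big(\cF(x,x/\eta)\big)-\sum_au_a(x)\fhi_a(x/\eta)\to0
 \quad\text{in }L^2(\R^3).
\]
\end{proposition}

\begin{proof}
The operators $P_\eta^{-1}$ are uniformly bounded. Put
$\cV=\diag(V,0)$. For $g\in C_c^\infty$ and $\chi\in\Dom P_0$ we have in
$L^2(\R^3)$
\begin{equation}\label{exp}
 P_\eta(g\chi)=\eta^{-1}g\,P_0\chi+(S\cdot Dg)\chi
 -g(\Omega\cE^0+\omega_0\cV)\chi+O(\eta),
\end{equation}
where periodic functions are evaluated at $x/\eta$.

Let $h\in L^\infty(Y)\cap N^\perp$ and solve $P_0\chi=h$. By
\eqref{exp}, $P_\eta(\eta g\chi)=gh+O(\eta)$, hence
$P_\eta^{-1}(gh)\to0$. Since $h$ is bounded, this extends to all
$g\in L^2$. The difference $\cF-\sum_af_a\cE^0\fhi_a$ is a finite sum of
such products. Therefore the claim depends on $\cF$ only through $f$.

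Now let $u\in C_c^\infty$. By \eqref{exp}, $P_\eta\sum_au_a\fhi_a$ is,
up to $O(\eta)$, a source of the required form, and its coefficients are
$f=(L^0-\Omega)u$. The claim thus holds for these $f$. They are dense,
and all maps involved are uniformly bounded.
\end{proof}

\subsection{Cell-problem for a cubic crystal}

Let $Y=(\R/2\pi\Z)^3$, $c_j=\cos y_j$, $s_j=\sin y_j$ and
$c_*=c_1c_2+c_2c_3+c_3c_1$. With two parameters $\delta$ and $t$ we
define
\begin{equation}\label{W}
 \eps^0=I+\delta W,\qquad
 W=\Big(c_*+\sum_j(c_j+t\cos2y_j)\Big)I
 -\sum_{j\ne k}s_js_k\,e_j\otimes e_k .
\end{equation}

\begin{lemma}\label{lem:cell}
For every small $\delta>0$ there are $t=O(\delta)$ and
$\omega_0=1+O(\delta)$ such that $\dim N=6$ and, in a suitable
orthonormal basis, the following holds.
\begin{itemize}
\item[(a)] $A_j=vS_j$ with a real $v$, and $v\to1/2$ as $\delta\to0$.
\item[(b)] $\av{E_i}=me_i$ and $\av{E_{3+i}}=0$ for $i=1,2,3$, with a
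real $m\ne0$.
\item[(c)] For $V=X+c_*X'$ with real symmetric matrices $X,X'$, we have
$B=\diag(B_e,B_m)$. The map $(X,X')\mapsto(B_e,B_m)$ is a bijection on
pairs of real symmetric $3\times3$ matrices.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{The degeneracy.} For $\delta=0$ the eigenvalue $\omega=1$ has
multiplicity $12$. With $(i,j,k)$ running through the cyclic
permutations, the electric fields are spanned by
\begin{align*}
 p_i&=(c_j+c_k)e_i, & p_i'&=(c_j-c_k)e_i,\\
 q_i&=s_je_k-s_ke_j, & q_i'&=s_je_k+s_ke_j .
\end{align*}
Each has mean square $1$. Moreover $\curl p_i=q_i$ and $\curl q_i=p_i$.

A signed permutation matrix $O$ acts on fields by
\[
 (E,H)\mapsto\big(OE(O^Ty),\ (\det O)\,OH(O^Ty)\big).
\]
Since $W(Oy)=OW(y)O^T$, this action commutes with the Maxwell operator.
The triple $p$ transforms like $e_1,e_2,e_3$. The triples $p',q,q'$
transform in the same way, up to the sign of the permutation, up to
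$\det O$, and up to the product of the two, respectively. These are four
inequivalent irreducible representations.

The resolvent depends analytically on $(\delta,t)$. By perturbation
theory \cite{Kato}, the eigenvalue splits into four triple eigenvalues,
one for each representation. Uniformly for $|t|\le1$, they are given by
$1-\frac\delta2\av{WE\cdot E}+O(\delta^2)$, where $E$ is a member of
the triple. One computes
\[
 \av{WE\cdot E}=\tfrac{1+t}2,\quad\tfrac{-1+t}2,\quad\tfrac{1-t}2,\quad
 \tfrac{-1-t}2\qquad\text{for }E=p_1,\ p_1',\ q_1,\ q_1'.
\]
By the intermediate value theorem, the eigenvalues of $p$ and $q$
coincide for some $t=O(\delta)$. We call the common value $\omega_0$.
The other two differ from it by $\delta/2+O(\delta^2)$, so $\dim N=6$.

We obtain $\fhi_i$ and $\fhi_{3+i}$ by applying the spectral projection
of the cluster to
\begin{equation}\label{lim}
 (p_i,-iq_i)/\sqrt2\qquad\text{and}\qquad(iq_i,p_i)/\sqrt2
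\end{equation}
and normalizing. These fields are orthogonal by Schur's lemma, and they
converge to \eqref{lim} in $L^2(Y)$ as $\delta\to0$. The projection
commutes with the group and with $(E,H)\mapsto(\bar E,-\bar H)$. Hence
$E_i$ and $H_{3+i}$ are real and even in $y$, while $H_i$ and $E_{3+i}$
are imaginary and odd.

\emph{Proof of (a).} We have
$(A_j)_{ba}=e_j\cdot\av{E_a\wedge\bar H_b+\bar E_b\wedge H_a}$. By
parity, the two diagonal $3\times3$ blocks vanish. The numbers
$(A_j)_{3+k,i}$ form a real tensor that is invariant under the rotations
of the cube. Such a tensor is a multiple $v$ of
$e_j\cdot(e_i\wedge e_k)=(S_j)_{3+k,i}$. As $\delta\to0$,
\[
 v\to\tfrac12\,e_3\cdot\av{p_1\wedge p_2+q_1\wedge q_2}=\tfrac12 .
\]

\emph{Proof of (b).} The form of the averages follows from symmetry.
Averaging $\curl H_1=-i\omega_0\eps^0E_1$ gives
\[
 \av{E_1}=-\delta\av{WE_1}=-\delta\big(\av{Wp_1}/\sqrt2+o(1)\big).
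\]
Since $\av{Wp_1}=e_1$, we find $m\neq0$.

\emph{Proof of (c).} As $V$ is even, $B$ has two real diagonal blocks.
It suffices to check bijectivity for the limit fields \eqref{lim}. There
\[
 \av{Vq_i\cdot q_k}=\tfrac12\big((\tr X)\delta_{ik}-X_{ik}\big),
\]
which determines $X$. For $X=0$, the average $\av{Vp_i\cdot p_k}$ equals
$\frac12X'_{ii}$ for $i=k$ and $\frac34X'_{ik}$ for $i\ne k$. This
determines $X'$.
\end{proof}

\subsection{Two isotropic phases}\label{s:two}

We use the solution of the G-closure problem for two conductors, due to
Murat--Tartar and Lurie--Cherkaev; see Theorems 2.1.2 and 2.2.13 of
\cite{All}. It has the following consequence. Let $\theta\in(0,1)$ be
the volume fraction of $\eps_2$, and fix a number $\eps_*=\eps_*(\theta)$
strictly between the two Hashin--Shtrikman bounds. Then $\eps_*I$ has a
neighborhood $\mathcal N$ in the symmetric matrices such that every
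measurable $\eps:\R^3\to\mathcal N$ is the H-limit of two-phase media
$\eps^{(k)}$ whose local volume fraction converges weakly-$*$ to
$\theta$. (H-convergence is local, so the cited theorems can be applied
on each unit cube.) We note that $\eps_*\to\eps_1$ as $\theta\to0$.

\begin{lemma}\label{lem:H}
In this situation, for $\Im\omega>0$ and $\cF\in L^2(\R^3;\C^6)$,
\[
 (S\cdot D-\omega\cE^{(k)})^{-1}\cF\wto(S\cdot D-\omega\cE)^{-1}\cF
 \quad\text{weakly in }L^2 .
\]
\end{lemma}

\begin{proof}
The solutions $(E^k,H^k)$ are bounded in $H(\curl)^2$, and
$\dv(\eps^{(k)}E^k)$ does not depend on $k$. Along a subsequence,
$E^k\wto E$ and $\eps^{(k)}E^k\wto G$. For $\xi\in\R^3$, H-convergence
provides locally functions $w_k\wto\xi\cdot x$ in $H^1$ such that
$\eps^{(k)}\nabla w_k\wto\eps\xi$, with divergence compact in $H^{-1}$.
We apply the div-curl lemma to both sides of
$\eps^{(k)}E^k\cdot\nabla w_k=E^k\cdot\eps^{(k)}\nabla w_k$ and find
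$G=\eps E$. Hence the limit solves the equation with $\cE$, whose
solution is unique.
\end{proof}

\section{Macroscopic equations}

\subsection{The effective Maxwell system}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Fix $\theta$ and normalize $\eps_*=1$. Choose $\delta$ so small that
Lemma \ref{lem:cell} applies and that the values of $\eps^0$ form a
compact subset of the interior of $\mathcal N$. Set $\alpha=m^{-2}$ and
$\beta=m^2/v^2$. By Lemma \ref{lem:cell}(c), there are bounded fields
$X(x)$ and $X'(x)$ such that
\[
 B_e(x)=-\hat\eps_0(x)/\alpha,\qquad B_m(x)=-\hat\mu_0(x)/\beta .
\]
We apply Proposition \ref{prop:env} to the media \eqref{med} with
$\cF=(iJ,0)$. By Lemma \ref{lem:cell}(b), $f=(imJ,0)$. By (a), the
envelope $u=(u_e,u_m)$ solves
\begin{align*}
 iv\curl u_m+(B_e-\Omega)u_e&=imJ,\\
 -iv\curl u_e+(B_m-\Omega)u_m&=0 .
\end{align*}
The electric fields converge weakly to $\sum_au_a\av{E_a}=mu_e$. With
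$\hat E=mu_e$ and $\hat H=(v/m)u_m$, the last system is
\eqref{eff1}--\eqref{eff2}. Its solution is unique because $L^0$ is
self-adjoint.

For small $\eta$ the media \eqref{med} take values in $\mathcal N$. We
replace each of them by a two-phase medium according to Lemma
\ref{lem:H}. A diagonal choice of $k=k(\eta)$ preserves the weak limit
for a countable dense set of pairs $(\Omega,J)$. The solution operators
are bounded and locally Lipschitz in $\Omega$, uniformly in $\eta$, so
the convergence holds for all pairs. Before normalization, the speed is
$(\alpha\beta)^{-1/2}=v\,\eps_*^{-1/2}$. It tends to $\cm/2$ as first
$\delta\to0$ and then $\theta\to0$.
\end{proof}

\subsection{The restriction on the velocity matrices}\label{s:nec}

We write $R=(L-i)^{-1}$ and $R_\eta=(M_\eta-\omega_\eta-i)^{-1}$. By
Lemma \ref{lem:app} in the appendix, \eqref{e1}--\eqref{e3} are
equivalent to the convergences
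\begin{equation}\label{weak}
 \Phi_\eta^*\Phi_\eta\to I,\qquad
 \Phi_\eta^*\psi\Phi_\eta\to\psi,\qquad
 \Phi_\eta^*R_\eta\Phi_\eta\to R
\end{equation}
in the weak operator topology, and they imply
$R_\eta\Phi_\eta-\Phi_\eta R\to0$ strongly. In the rest of the paper we
normalize $\eps_1=1$.

We use two properties of the cone $\cC_r$. It contains $(\rho,0)$ for
every $\rho\ge0$. Furthermore,
\begin{equation}\label{third}
 \rho+3\sigma\cdot F\ge0\ \text{ for all }\sigma\in S^2
 \quad\Longrightarrow\quad(\rho,F)\in\cC_r ,
\end{equation}
because $(\rho,F)$ is the average of $(1,\sigma)(\rho+3\sigma\cdot F)$
over the sphere.

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
\emph{Step 1: $L$ is of first order.} For $u\in\Dom L$ put
$U_\eta[u]=R_\eta\Phi_\eta(L-i)u$. Then
\begin{equation}\label{graph}
 U_\eta[u]-\Phi_\eta u\to0,\qquad
 (M_\eta-\omega_\eta)U_\eta[u]-\Phi_\eta Lu\to0 .
\end{equation}
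The operators $S_{\eta,j}=\cE_\eta^{-1}S_j$ are self-adjoint in
$\cH_\eta$ and uniformly bounded. Along a subsequence,
$\Phi_\eta^*S_{\eta,j}\Phi_\eta$ converges weakly to a self-adjoint
operator $A_j$. By \eqref{e2}, $A_j$ commutes with all multiplications
by $\psi$. It is therefore a multiplication by a bounded field $A_j(x)$.

We have $M_\eta(\psi U)=\psi M_\eta U-i(\nabla\psi\cdot S_\eta)U$. We
take $U=U_\eta[u]$, test with $U_\eta[u']$ for $u'\in\Dom L$, and use
the symmetry of $M_\eta-\omega_\eta$. In the limit,
\[
 \langle\psi u,Lu'\rangle
 =\langle\psi Lu-i(\nabla\psi\cdot A)u,\,u'\rangle .
\]
Since $L$ is self-adjoint, this is \eqref{comm}.

\emph{Step 2: decomposition of the energy flux.} Fix
$u_1,\dots,u_r\in\Dom L$, and regard them as the columns of a field
$u(x):\C^r\to\cK$. For $z\in\C^r$ let $(E,H)=U_\eta[uz]$. We identify
Hermitian forms in $z$ with matrices. Energy and flux converge:
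\begin{align*}
 \rho_\eta&:=\int\eps_\eta E\cdot\bar E+|H|^2\ \to\ \rho:=\int u^*u,\\
 F_\eta&:=2\Re\int E\wedge\bar H\ \to\ F:=\int u^*Au .
\end{align*}
By \eqref{graph} and $\omega_\eta\to\infty$ we have in $L^2$, uniformly
for $|z|\le1$,
\begin{equation}\label{hf}
 H=H'+o(1)\ \text{ with }\ H'=-\frac i{\omega_\eta}\curl E,\qquad
 \eps_\eta E=\frac i{\omega_\eta}\curl H+o(1).
\end{equation}
Let $P$ be the orthogonal projection onto gradients, $E_L=PE$ and
$E_T=E-E_L$. The second relation gives $P(\eps_\eta E)=o(1)$. Hence
\[
 E_L=P\Big(E-\frac{2}{1+\eps_2}\eps_\eta E\Big)+o(1),\qquad
 \|E_L\|_{L^2}\le\kappa\|E\|_{L^2}+o(1).
\]
Let a tilde denote the unitary Fourier transform. Then
$\tilde H'=\xi\wedge\tilde E_T/\omega_\eta$ and $\xi\cdot\tilde E_T=0$.
We obtain
\[
 F^T_\eta:=2\Re\int E_T\wedge\bar H'
 =\int\frac{2\xi}{\omega_\eta}|\tilde E_T|^2\,d\xi .
\]
The corresponding weight satisfies
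\[
 \rho^T_\eta:=\int\frac{2|\xi|}{\omega_\eta}|\tilde E_T|^2\,d\xi
 \le\|E_T\|_{L^2}^2+\|H'\|_{L^2}^2\le\rho_\eta+o(1).
\]
The pair $(\rho_\eta^T,F_\eta^T)$ is an integral of elements of
$\cC_r$, so it belongs to $\cC_r$. For $\sigma\in S^2$, the remainder
satisfies
\[
 |\sigma\cdot(F_\eta-F_\eta^T)|\le2\|E_L\|_{L^2}\|H\|_{L^2}+o(1)
 \le\kappa\rho_\eta+o(1).
\]
Along a further subsequence we find $(\rho^T,F^T)\in\cC_r$ with
$\rho^T\le\rho$ and $\pm\sigma\cdot(F-F^T)\le\kappa\rho$. By
\eqref{third}, $(3\kappa\rho,F-F^T)\in\cC_r$. Adding $(\rho^T,F^T)$ and
$(\rho-\rho^T,0)$ gives
\[
 \Big((1+3\kappa)\int u^*u,\ \int u^*Au\Big)\in\cC_r .
\]

\emph{Step 3: localization.} Since $\cC_r$ is closed, this relation
extends to all $u_a\in L^2(\R^3;\cK)$. We take for $u$ the indicator
function of a ball times a map $w:\C^r\to\cK$ from a countable dense
set. Lebesgue's differentiation theorem gives the claim.
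\end{proof}

\subsection{Realization of a given operator}

Let $L$ be of first order with admissible $A(x)$. Cutting off with
$\psi(x/\ell)$, $\ell\to\infty$, we see from \eqref{comm} that the
compactly supported elements of $\Dom L$ form a core, and that $L$ does
not increase their supports. Hence there is an orthonormal basis
$f_1,f_2,\dots$ such that $f_a$ and $u_a=Rf_a$ have compact support.

Fix $r$ and a finite set $\Psi\subset C_c^\infty(\R^3;\R)\cup\{1\}$. The
\emph{data} of a self-adjoint operator $T$ and of vectors
$g_1,\dots,g_r$ are the numbers
\[
 \langle\psi g_b,g_a\rangle,\qquad\langle(T-i)^{-1}g_b,g_a\rangle
 \qquad(a,b\le r,\ \psi\in\Psi).
\]
We approximate the data of $(L;f_1,\dots,f_r)$ first by those of a
system of coupled beams, and then by those of a Maxwell operator. The
first step rests on the fact that the local energy balance is linear in
the Gram matrices of the solutions. We can therefore mollify the Gram
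matrices, no matter how rough $L$ is.

\begin{proposition}[Coupled beams]\label{prop:beams}
The data of $(L;f_1,\dots,f_r)$ can be approximated arbitrarily well by
those of $(T;g_1,\dots,g_r)$, where
\begin{equation}\label{T}
 T=\diag(\sigma_\nu\cdot D)_{\nu=1}^n+B(x)\quad\text{in }L^2(\R^3;\C^n),
\end{equation}
$\sigma_\nu\in S^2$, $B$ is bounded and Hermitian, and
$(T-i)^{-1}g_a\in H^1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the energy balance.} Let $u$ and $f$ have the columns
$u_a$ and $f_a$, $a\le r$. The $r\times r$ matrix fields
\[
 \rho=u^*u,\qquad F=u^*Au,\qquad K=u^*f,\qquad Q=f^*f
\]
are integrable and compactly supported. The data are the entries of
$\int\psi Q$ and $\int K^*$. We insert \eqref{comm} and $Lu=f+iu$ in
$\langle L(\psi u_b),u_a\rangle=\langle\psi u_b,Lu_a\rangle$. This
gives, in the sense of distributions,
\begin{equation}\label{bal}
 -i\dv F=K-K^*+2i\rho .
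\end{equation}
In addition, almost everywhere,
\begin{equation}\label{pos}
 \begin{pmatrix}\rho&K\\K^*&Q\end{pmatrix}\ge0
\end{equation}
and $(\rho,F)\in\cC_r$.

\emph{Step 2: regularization.} For $\tau>0$ choose
$\sigma_1,\dots,\sigma_\ell\in S^2$ whose convex hull contains the ball
of radius $1/(1+\tau)$. Every unit vector is $1+\tau$ times a convex
combination of these. Hence there are matrices $\Pi_\nu(x)\ge0$ with
\[
 \sum_\nu\Pi_\nu=(1+\tau)\rho,\qquad\sum_\nu\sigma_\nu\Pi_\nu=F .
\]
They can be selected measurably, since the solution set is compact and
has a closed graph. There are also weights $\lambda_\nu>0$ with
$\sum\lambda_\nu=1$ and $\sum\lambda_\nu\sigma_\nu=0$.

Let $\zeta_\tau\ge0$ be a standard mollifier and
$\vartheta(x)=\exp(-\sqrt{1+|x|^2})$. With
$\Lambda=\tau(\zeta_\tau*\rho+\vartheta^2I)$ we define
\begin{gather*}
 \rho'=\zeta_\tau*\rho+\Lambda,\qquad F'=\zeta_\tau*F,\qquad
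 K'=\zeta_\tau*K-i\Lambda,\qquad Q'=\zeta_\tau*Q+\Lambda,\\
 G_\nu=\zeta_\tau*\Pi_\nu+\tau\lambda_\nu\vartheta^2I .
\end{gather*}
The primed fields again satisfy \eqref{bal} and \eqref{pos}, and
$K'\to K$, $Q'\to Q$ in $L^1$ as $\tau\to0$. The $G_\nu$ are smooth and
positive definite, with $\sum G_\nu=\rho'$ and $\sum\sigma_\nu G_\nu=F'$.

\emph{Step 3: factorization.} Put $n=(\ell+1)r$ and define two
$n\times r$ matrix fields, written in blocks of size $r$:
\[
 w=\begin{pmatrix}G_1^{1/2}\\ \vdots\\ G_\ell^{1/2}\\0\end{pmatrix},
 \qquad
 g=w\rho'^{-1}K'+\begin{pmatrix}0\\ \vdots\\0\\
 (Q'-K'^*\rho'^{-1}K')^{1/2}\end{pmatrix}.
\]
The last square root exists by \eqref{pos}. Choose any unit vector
$\sigma_{\ell+1}$, and let $Z=\diag(\sigma_\nu I_r)_{\nu\le\ell+1}$.
Then
\[
 w^*w=\rho',\qquad w^*Zw=F',\qquad w^*g=K',\qquad g^*g=Q' .
\]
The field $w$ is smooth. Outside a compact set it is a constant matrix
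times $\vartheta$, and $g=-iw$ there.

Let $h=g+iw-Z\cdot Dw$. The energy balance yields
\[
 w^*h-h^*w=K'-K'^*+2i\rho'+i\dv F'=0 .
\]
Consequently
\[
 B=h\rho'^{-1}w^*+w\rho'^{-1}h^*-w\rho'^{-1}(w^*h)\rho'^{-1}w^*
\]
is Hermitian, and $Bw=h$. It is bounded, because $|w|+|h|\le C\vartheta$
and $\rho'\ge\tau\vartheta^2I$. The operator $T=Z\cdot D+B$ has the form
\eqref{T}, and $(T-i)w=g$. The data of $T$ and the columns of $g$ are
thus the entries of $\int\psi Q'$ and $\int K'^*$. They converge to
those of $L$ as $\tau\to0$.
\end{proof}

\begin{proposition}[Gratings]\label{prop:grat}
Let $\eps_2>1$. The data of $(T;g_1,\dots,g_r)$ in Proposition
\ref{prop:beams} can be approximated arbitrarily well by those of
$(M-\omega;\Gamma_1,\dots,\Gamma_r)$. Here $M$ is the Maxwell operator
of a two-phase medium with the values $1$ and $\eps_2$, the $\Gamma_a$
belong to its energy space, and $\omega$ is as large as we wish.
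\end{proposition}

\begin{proof}
\emph{Step 1: preparation.} Since $(T-i)^{-1}g_a\in H^1$, the data
depend continuously on the velocities in \eqref{T}. We choose $\theta$
small, so that $\eps_*$ is close to $1$. We then replace the velocities
by $\eps_*^{-1/2}\sigma_\nu$, where the $\sigma_\nu$ are now nearby
rational unit vectors with
\begin{equation}\label{gen}
 (\sigma_\lambda-\sigma_\nu)\cdot(\sigma_\mu-\sigma_\nu)\ne0
 \qquad\text{whenever }\lambda\ne\nu,\ \mu\ne\nu .
\end{equation}
This is possible because \eqref{gen} is an open and dense condition, and
rational points are dense in $S^2$.

By integration along lines we find real measurable functions
$\gamma_\nu$ with
$\eps_*^{-1/2}\sigma_\nu\cdot\nabla\gamma_\nu=-B_{\nu\nu}$. Conjugation
with $\diag(e^{i\gamma_\nu})$, together with the corresponding change of
the $g_a$, does not alter the data, and it removes the diagonal of $B$.
We may thus assume $B_{\nu\nu}=0$.

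\emph{Step 2: an anisotropic grating.} We use Proposition \ref{prop:env}
with $\eps^0=\eps_*I$, $\omega_0=\eps_*^{-1/2}$, and a cell $Y$ for
which all $e^{i\sigma_\nu\cdot y}$ are periodic. The space $N$ is
spanned by the $Y$-periodic transverse plane waves with wave vectors of
length one. In an orthonormal basis of such waves, the matrices $A_j$ of
\eqref{AB} are diagonal. Choose real unit vectors $d_\nu\perp\sigma_\nu$
and include in the basis the fields
\[
 \fhi_\nu=\tfrac1{\sqrt2}\,(\eps_*^{-1/2}d_\nu,\ \sigma_\nu\wedge d_\nu)\,
 e^{i\sigma_\nu\cdot y}.
\]
Their velocities are $\eps_*^{-1/2}\sigma_\nu$. Let
$X_{\mu\nu}=X_{\nu\mu}$ be the reflection that exchanges $d_\mu$ and
$d_\nu$, or the identity if $d_\mu=d_\nu$. The field
\[
 V(x,y)=-2\eps_*^{3/2}\sum_{\mu\ne\nu}B_{\mu\nu}(x)\,X_{\mu\nu}\,
 e^{i(\sigma_\mu-\sigma_\nu)\cdot y}
\]
is real and symmetric. The product $VE_\lambda$ contains the wave
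vectors $\sigma_\lambda+\sigma_\mu-\sigma_\nu$, and
\[
 |\sigma_\lambda+\sigma_\mu-\sigma_\nu|^2-1
 =2(\sigma_\lambda-\sigma_\nu)\cdot(\sigma_\mu-\sigma_\nu).
\]
By \eqref{gen}, only the terms with $\nu=\lambda$ lie on the unit
sphere. As $X_{\mu\lambda}d_\lambda=d_\mu$, the coupling matrix in
\eqref{AB} maps $\fhi_\lambda$ to $\sum_\mu B_{\mu\lambda}\fhi_\mu$.
Hence the span of the $\fhi_\nu$ reduces $L^0$, and the restriction of
$L^0$ to it is $T$.

Set $\cF_a=\cE^0\sum_\nu(g_a)_\nu(x)\fhi_\nu(x/\eta)$ and
$\omega=\omega_0/\eta$. Let $U_a=(S\cdot D-(\omega+i)\cE_\eta)^{-1}\cF_a$,
with the medium \eqref{med}. Proposition \ref{prop:env} and the
Riemann--Lebesgue lemma give, as $\eta\to0$,
\begin{equation}\label{data}
\begin{split}
 \int\psi\,(\cE^0)^{-1}\cF_b\cdot\bar\cF_a&\to\langle\psi g_b,g_a\rangle,\\
 \int U_b\cdot\bar\cF_a&\to\langle(T-i)^{-1}g_b,g_a\rangle .
\end{split}
\end{equation}

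\emph{Step 3: two phases.} Fix a small $\eta$. The medium \eqref{med}
takes values in $\mathcal N$, and we approximate it by $\eps^{(k)}$ as
in Section \ref{s:two}. Put $\Gamma_a=(\cE^{(k)})^{-1}\cF_a$. In the
energy product of $\eps^{(k)}$,
\begin{align*}
 \langle\psi\Gamma_b,\Gamma_a\rangle
  &=\int\psi\,(\cE^{(k)})^{-1}\cF_b\cdot\bar\cF_a,\\
 \langle(M-\omega-i)^{-1}\Gamma_b,\Gamma_a\rangle
  &=\int(S\cdot D-(\omega+i)\cE^{(k)})^{-1}\cF_b\cdot\bar\cF_a .
\end{align*}
By Lemma \ref{lem:H}, the second expression converges as $k\to\infty$ to
the second integral in \eqref{data}. In the first, $1/\eps^{(k)}$
converges weakly-$*$ to $1-\theta+\theta/\eps_2$. This constant differs
from $1/\eps_*$ by an amount that vanishes with $\theta$, and the norms
of the $\cF_a$ are bounded independently of $\theta$ and $\eta$. All
errors are therefore small if we choose first $\theta$ and the
directions, then $\eta$, and finally $k$.
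\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) and (iii)]
Let $\psi_1,\psi_2,\dots$ be dense in $C_c^\infty(\R^3;\R)$ for the
supremum norm. For each $r$ we apply the two propositions with
$\Psi=\{1,\psi_1,\dots,\psi_r\}$, an error of at most $1/r$ in every
datum, and $\omega\ge r$. We label the resulting medium by $\eta=1/r$
and define $\Phi_\eta f_a=\Gamma_a$ for $a\le r$, and $\Phi_\eta f_a=0$
for $a>r$. The Gram matrix of the $\Gamma_a$ has norm at most $2$, so
$\|\Phi_\eta\|^2\le2$. The convergences \eqref{weak} hold on the basis
vectors and for all $\psi_j$, and hence in general. This proves (ii).

If we use $\eps_2=1+1/r$ in the $r$-th step, the media converge
uniformly to $1$. Conversely, let $\eps_\eta\to1$ uniformly. Then (i)
applies to a tail of the sequence, with $\eps_1$ and $\eps_2$
arbitrarily close to $1$. Since $A$ is determined by $L$ and the cones
are closed, $A(x)$ is admissible almost everywhere. This proves (iii).
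\end{proof}

\subsection{The speed limits}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The first statement follows from \eqref{third} and Theorem
\ref{thm:B}(ii). For the second, we note that $\sigma\cdot S$ has the
eigenvalues $0,\pm1$, and that $\sum_jS_j^2=2I$. The matrices
\[
 \Pi(\sigma)=\tfrac32\big((\sigma\cdot S)^2+\sigma\cdot S\big)
\]
are therefore non-negative. Over the sphere, $\Pi$ has the average $I$
and $\sigma\Pi$ has the average $S/2$. Hence $S/2$ is admissible, and so
is $vS$ for $0\le v\le1/2$, by convexity.

(b) Let $X$ be a triple of Hermitian $n\times n$ matrices with
$\sigma\cdot X\le I$ for all $\sigma\in S^2$. If $sX$ is admissible,
then \eqref{cone} gives
\[
 s\sum_j\tr X_j^2=\sum_\nu\tr\big((\sigma_\nu\cdot X)\Pi_\nu\big)\le n .
\]
This reads $6s\le2$ for the Pauli matrices, and $12s\le6$ for $X=S$.
Theorem \ref{thm:B}(i) yields the bounds that contain $\kappa$.

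It remains to show $v\le\sqrt3/2$. In Step 2 of Section \ref{s:nec} we
take for $u_1,\dots,u_6$ the six unit vectors times a test function of
norm one. Then $\rho=I$ and $F=vS$. Let $(E_a,H_a)=U_\eta[u_a]$. With
$\epsilon_{jik}=e_j\cdot(e_i\wedge e_k)$ we have
\[
 12v=\sum_j\tr(S_jF_j)=\lim_{\eta\to0}\ 2\Re\sum_{j,i,k}\epsilon_{jik}
 \int e_j\cdot\big(E_i\wedge\bar H_{3+k}+\bar E_{3+k}\wedge H_i\big).
\]
By \eqref{hf}, we may replace each $H_a$ by a divergence-free field, and
we pass to Fourier transforms. Let $\mathbf E$ and $\mathbf H$ be the
matrices whose columns are the transforms of $E_i$ and $H_{3+k}$. The
first term contributes the integrand
$\tr\big(\mathbf E\,((\tr\bar{\mathbf H})I-\bar{\mathbf H})\big)$. The
columns of $\mathbf H$ are orthogonal to $\xi$, so its rank is at most
two. In the Frobenius norm,
\[
 |(\tr\mathbf H)I-\mathbf H|^2=|\tr\mathbf H|^2+|\mathbf H|^2
 \le3|\mathbf H|^2 .
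\]
The second term is estimated in the same way. Since $\eps_\eta\ge1$, we
obtain
\[
 12v\le\sqrt3\,\limsup_{\eta\to0}\sum_{a=1}^6
 \big(\|E_a\|_{L^2}^2+\|H_a\|_{L^2}^2\big)\le6\sqrt3 .\qedhere
\]
\end{proof}

\section*{Conclusions}

A negative index in the sense of homogenization requires neither a large
nor a negative permittivity. Any two lossless dielectrics suffice, and
the real parts of the effective tensors can be prescribed at every
point. The price is a frequency of the order of the inverse period, and
an effective index close to zero.

In the same regime, the effective operators of media with vanishing
contrast have a complete description. They are of first order, and the
only restriction is the representation \eqref{cone} of their velocity
matrices. The restriction has a quantitative effect: the optimal speed
is one half of the speed of light for the Maxwell system, and one third
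for the Weyl equation. For the Maxwell system, no bounded contrast
allows a speed above $\frac{\sqrt3}2\cm$. The exact set of velocity
matrices at a given finite contrast remains to be determined.

\appendix
\section{Equivalent descriptions of an effective operator}

\begin{lemma}\label{lem:app}
For uniformly bounded maps $\Phi_\eta$, the conditions
\eqref{e1}--\eqref{e3} are equivalent to \eqref{weak}. They imply
$R_\eta\Phi_\eta-\Phi_\eta R\to0$ strongly.
\end{lemma}

\begin{proof}
Assume \eqref{e1}--\eqref{e3}. The formula
$R=i\int_0^\infty e^{-t}e^{-itL}\,dt$, its analogue for $R_\eta$, and
dominated convergence give $R_\eta\Phi_\eta-\Phi_\eta R\to0$ strongly.
Polarization of \eqref{e1} gives the first limit in \eqref{weak}, and
the other two follow.

Assume \eqref{weak}. Then \eqref{e1} is clear, and \eqref{e2} follows by
expanding the square. The identity $\|Rf\|^2=\Im\langle Rf,f\rangle$
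holds also for $R_\eta$. It gives $\|R_\eta\Phi_\eta f\|\to\|Rf\|$.
Expanding the square again, we find $R_\eta\Phi_\eta-\Phi_\eta R\to0$
strongly. The same argument applies to $R_\eta^*$ and $R^*$.

The bounded continuous functions $\chi$ for which
$\chi(M_\eta-\omega_\eta)\Phi_\eta-\Phi_\eta\chi(L)\to0$ strongly form a
closed algebra. It contains $(\lambda\pm i)^{-1}$, and therefore all of
$C_0(\R)$. Taking $\chi(\lambda)=e^{-it\lambda}(\lambda-i)^{-1}$, we
obtain \eqref{e3} for $u$ in the range of $R$, which is dense.
\end{proof}

\end{document}
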